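\documentclass[12pt,a4paper]{article}
\usepackage{times}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[round]{natbib}

\newtheorem{model}{Model}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\bp}{\bm{\varphi}}
\newcommand{\bt}{\bm{\theta}}

\title{\textbf{A Standardization Procedure that Matches Realized Variance Shares in Latent Gaussian Models, with Sharp Error Bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
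Variance partitioning (VP) priors describe the variances of a latent Gaussian model through a total $V$ and a vector of proportions $\bo$. The standardization of Ferrari and Ventrucci (2025) makes each proportion a ratio of expected variances. Users, however, reason about the share of variance that an effect actually realizes. We show that the expected share can miss the nominal proportion by about $0.239$, that this is the worst case, and that no choice of scaling constants removes the bias. We then give the unique standardization under which $V$ is the expected total variance and $\bo$ is exactly the expected vector of shares. It applies to every VP prior, and it is computed by an iteration that at least halves the error at each step. We also prove that the covariance matrix of the shares is at most that of a Dirichlet distribution with mean $\bo$ and precision $\nu$, where $\nu\ge1$ is the smallest number of effective degrees of freedom of an effect. For every integer $\nu$, no standardization has a smaller error bound of this form. The proof rests on a sharp product inequality for ratios of Gaussian quadratic forms.
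\end{abstract}

\section{Introduction}\label{sec:intro}

In a latent Gaussian model (LGM, \citealp{RMC}), the linear predictor is a sum of Gaussian effects, each with its own variance parameter. These parameters are hard to elicit one at a time. Variance partitioning (VP) priors are therefore placed on a total variance $V$ and a vector of proportions $\bo$. The best known examples are the hierarchical decomposition (HD) priors of \citet{F20} and the R2D2 priors of \citet{R2D2}.

Such priors require all effects to be on a common scale. Building on \citet{SR14}, \citet{FV25} showed how to center and scale fixed and random effects so that each variance parameter is the expected variance contribution of its effect. The proportion $\omega_j$ then becomes the expected contribution of effect $j$ divided by the expected total. \citet{AMK26} developed a version for additive Gaussian processes in which the scaling constant follows the length scale.

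A ratio of expectations is not the expected ratio. In an application of HD priors, \citet[Eq.~(12)]{FVL26} report the \emph{realized shares}, that is, the finite-population variances of the effects divided by their sum. With two standardized linear effects and $\omega_1=0.1$, the prior mean of the first realized share is $0.25$. \citet{AMK26} note a related Jensen gap for the realized $R^2$, and observe that their normalizer cannot calibrate both this quantity and the signal variance. Other work seeks a given parametric law for a single realized variance, either of one effect \citep{GGT22} or of the whole predictor (\citealp{YBR23}; the conditional prior of \citealp{R2D2}). It does not calibrate the vector of shares.

In this paper, we strengthen Proposition 1 and Remark 1 of \citet{FV25} from expected variances to realized shares. Theorem~\ref{th:main} keeps their identities for the contributions and the total, makes $\bo$ the exact mean of the shares, and bounds the distance of the shares from $\bo$. It places no restriction on the bases, the structure matrices or the dependence among covariates. Proposition~\ref{pr:opt} shows that its constants are optimal.

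Part of the argument has precedents. The expected shares have the form of mixed logit choice probabilities, so their invertibility is an instance of the share inversion of \citet{B94}, and our iteration is that of \citet{BLP}. When all effects are linear, the expected shares are the eigenvalues of a spatial sign covariance matrix. For that case \citet{DTV16} proved injectivity and gave integral formulas, and \citet{DFV16} proposed the same iteration, leaving its convergence unproved. The main new ingredient is the inequality of Theorem~\ref{th:ineq}. It gives both the error bound and a convergence rate that is uniform over all models.

Section~\ref{sec:back} recalls the setting. Section~\ref{sec:std} measures the bias of constant scaling and presents the new procedure. Section~\ref{sec:sharp} contains the product inequality and the optimality results, and Section~\ref{sec:disc} is a discussion. Proofs are in the Supplementary Material.

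\section{Background}\label{sec:back}

\subsection{Latent Gaussian models}

\begin{model}[LGMs]\label{model}
The covariates $\bm X=(X_1,\dots,X_J)$, $J\ge2$, have an arbitrary joint distribution $\pi$. The linear predictor is
\[
\eta=\mu+\sum_{j=1}^J f_j(X_j),\qquad f_j(X_j)=\bm D_j^T(X_j)\bm u_j,\qquad \bm u_j\mid\bs\sim N(\bm 0,\sigma_j^2\bm\Sigma_j),
\]
where $\bs=(\sigma_1^2,\dots,\sigma_J^2)$, and $\bm X,\bm u_1,\dots,\bm u_J$ are independent given $\bs$. The bases $\bm D_j$ are known and square integrable. The matrices $\bm\Sigma_j$ are known and positive semidefinite, and they incorporate any linear constraints. The first $L$ effects are fixed and the others are random, in the sense that the parameters of interest are $\bt=(\bm u_1,\dots,\bm u_L,\sigma^2_{L+1},\dots,\sigma_J^2)$.
\end{model}

Define the contribution of effect $j$ and the total variance by
\[
S_j=\Var[f_j(X_j)\mid\bt],\qquad T=\Var[\eta\mid\mu,\bt],
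\]
where the variances are taken over $\bm X$ and the coefficients of the random effects. Unless stated otherwise, all other moments are conditional on $\bs$.

\subsection{Centering and scaling}

\citet{FV25} constrain each fixed effect to have mean zero under $\pi$, and then rescale every effect so that $E[\bm D_j^T\bm\Sigma_j\bm D_j]=1$. Their Proposition 1 and Remark 1 state that
\begin{equation}\label{eq:FV}
E[S_j]=\sigma_j^2,\qquad E[T]=\sum_{j=1}^J\sigma_j^2 .
\end{equation}
Their VP parameters are defined by $\sigma_j^2=V\omega_j$, so that $\omega_j=E[S_j]/E[T]$. We assume throughout that this centering and scaling has been done.

The $S_j$ are independent. For a random effect, $S_j=\sigma_j^2$. For a fixed effect,
\begin{equation}\label{eq:S}
S_j=\sigma_j^2\sum_l\lambda_{jl}\xi_{jl}^2,\qquad \sum_l\lambda_{jl}=1,
\end{equation}
where the $\xi_{jl}$ are independent standard normal and the $\lambda_{jl}$ are the nonzero eigenvalues of $\bm\Sigma_jE[\bm D_j\bm D_j^T]$. The \emph{effective degrees of freedom} \citep{S46} of a fixed effect are
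\[
\nu_j=\frac{2E[S_j]^2}{\Var S_j}=\frac1{\sum_l\lambda_{jl}^2}\ \ge 1 .
\]
We set $\nu_j=\infty$ for a random effect, and $\nu=\min_j\nu_j$. These numbers do not depend on $\bs$.

\subsection{The notion of realized share}

\begin{definition}[Realized shares]
The \emph{share} and the \emph{covariance share} of effect $j$ are
\[
\varphi_j=\frac{S_j}{S_1+\dots+S_J},\qquad 
\varphi_j^*=\frac{\Cov[f_j(X_j),\eta\mid\mu,\bt]}{T}.
\]
For a set $I$ of effects we write $\varphi_I=\sum_{j\in I}\varphi_j$ and $\omega_I=\sum_{j\in I}\omega_j$.
\end{definition}

Both vectors sum to one, and they coincide when the covariates of the fixed effects are independent. The covariance share, in the spirit of \citet{P87}, also allocates the cross terms of $T$. Whenever we use it, we exclude the degenerate model in which all $J$ effects are fixed and are multiples of one function. In that model $\varphi_j^*$ has no mean.

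\section{Standardization procedure}\label{sec:std}

\subsection{The limits of constant scaling}

For real $n\ge1$ and $0<w<1$, let
\[
\Lambda_n(w)=E\left[\frac{wG_n}{wG_n+1-w}\right],\qquad G_n\sim\chi^2_n/n .
\]
In particular, $\Lambda_1(w)=1-zR(z)$, where $z=\sqrt{(1-w)/w}$ and $R$ is the Mills ratio of the standard normal law.

\begin{proposition}[Bias of constant scaling]\label{pr:bias}
Consider Model~\ref{model} with at least one fixed effect.
\begin{enumerate}[label=(\alph*)]
\item If $\sigma_j^2=V\omega_j$ for all $j$, then for every $n\in[1,\nu]$ and every nonempty proper subset $I$ of effects,
\[
\Lambda_n(\omega_I)\le E[\varphi_I]\le 1-\Lambda_n(1-\omega_I).
\]
Both bounds are attained for every integer $n$. The largest value of $|E[\varphi_I]-\omega_I|$ over all models is $\max_w\{w-\Lambda_1(w)\}$, which is numerically about $0.239$.
\item There are no constants $b_j>0$ such that $\sigma_j^2\propto b_j\omega_j$ gives $E[\bp]=\bo$ for all $\bo$.
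\end{enumerate}
See Section~\ref{sm:bias} of the Supplementary Material.
\end{proposition}

Part (b) rules out expectation scaling, geometric mean scaling, and every other normalizer that does not depend on $\bo$.

\subsection{Matching the shares}

We keep the effects as they are and change the map from $(V,\bo)$ to $\bs$. Let $\bm e_1,\dots,\bm e_J$ be the standard basis, let $\preceq$ be the positive semidefinite order, and put
\[
d(\bs,\tilde\bs)=\max_j\log(\sigma_j^2/\tilde\sigma_j^2)-\min_j\log(\sigma_j^2/\tilde\sigma_j^2).
\]
This is a metric on the positive vectors with a given sum.

\begin{theorem}[Share standardization]\label{th:main}
Consider Model~\ref{model}. Let $V>0$, and let $\bo$ have positive entries that sum to one.
\begin{enumerate}[label=(\alph*)]
\item There is exactly one $\bs=\bs(V,\bo)$ such that
\[
E[T]=V\qquad\text{and}\qquad E[\varphi_j]=\omega_j,\quad j=1,\dots,J .
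\]
The map $(V,\bo)\mapsto\bs$ is a diffeomorphism onto $(0,\infty)^J$.
\item The update
\begin{equation}\label{eq:iter}
\sigma_j^2\ \longleftarrow\ \sigma_j^2\,\frac{\omega_j}{E[\varphi_j\mid\bs]},\qquad\text{followed by rescaling to sum }V,
\end{equation}
multiplies the distance $d$ to $\bs(V,\bo)$ by at most $1/(\nu+1)\le1/2$, from any starting point.
\item At $\bs(V,\bo)$,
\begin{equation}\label{eq:cov}
\Cov(\bp)\ \preceq\ \sum_{j<k}\frac{\omega_j\omega_k}{1+\min(\nu_j,\nu_k)}(\bm e_j-\bm e_k)(\bm e_j-\bm e_k)^T\ \preceq\ \frac{\diag(\bo)-\bo\bo^T}{\nu+1}.
\end{equation}
In particular, $E[(\varphi_I-\omega_I)^2]\le\omega_I(1-\omega_I)/(\nu+1)$ for every set $I$.
\item Parts (a) and (b) also hold with $\bp^*$ in place of $\bp$, and with the factor $2/3$ in (b).
\end{enumerate}
See Section~\ref{sm:main} of the Supplementary Material.
\end{theorem}

The last matrix in \eqref{eq:cov} is the covariance of the Dirichlet$(\nu\bo)$ distribution. The identities \eqref{eq:FV} continue to hold. If all effects are random, then $\bs(V,\bo)=V\bo$ and we recover the procedure of \citet{FV25}. In general, their choice is a natural starting point for \eqref{eq:iter}. Since (a) holds for each $(V,\bo)$, the prior mean of $\bp$ equals the prior mean of $\bo$ under every proper VP prior.

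\begin{remark}[Computation]\label{rem:comp}
Put $F(t)=E[\exp(-t\sum_jS_j)]$, which is an explicit product by \eqref{eq:S}. Put $v_j(t)=\sum_l\sigma_j^2\lambda_{jl}/(1+2\sigma_j^2\lambda_{jl}t)$ for fixed effects and $v_j(t)=\sigma_j^2$ for random ones. Then
\[
E[\varphi_j]=\int_0^\infty v_jF\,dt,\qquad E[\varphi_j\varphi_k]=\int_0^\infty t\,v_jv_kF\,dt\quad(j\ne k).
\]
A prior density $g(V,\omega_1,\dots,\omega_{J-1})$ corresponds to the density
\[
g\big(V,E[\varphi_1],\dots,E[\varphi_{J-1}]\big)\,V\det\bm H,\qquad V=\textstyle\sum_j\sigma_j^2,
\]
for the log-variances, where $H_{jk}=\mathbb I(j=k)E[\varphi_j]-E[\varphi_j\varphi_k]$ for $j,k<J$. Thus the hyperprior can be evaluated without inverting the map. The latent field and its sparsity are unchanged.
\end{remark}

\begin{remark}[HD priors and $R^2$]\label{rem:tree}
Consider a decomposition tree, and let $S_I=\sum_{j\in I}S_j$. Prescribe $V$ and a vector of positive proportions at each split. There is exactly one $\bs$ with $E[T]=V$ such that $E[S_{\rm child}/S_{\rm parent}]$ equals the prescribed proportion at every split, and the Dirichlet bound in \eqref{eq:cov} holds at every split. If a Gaussian residual is included as a random effect and separated at the root, the root proportion is exactly the mean of $\sum_jS_j/(\sum_jS_j+\sigma_\epsilon^2)$. For independent covariates this is the realized $R^2$. Both remarks are justified in Section~\ref{sm:main} of the Supplementary Material.
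\end{remark}

\begin{example}[Two linear effects]\label{ex:lin}
Here $\nu=1$. The integral in Remark~\ref{rem:comp} gives the known formula $E[\varphi_1]=\sigma_1/(\sigma_1+\sigma_2)$ \citep[see][]{DFV16}. Therefore
\[
\sigma_j^2(V,\bo)=V\,\frac{\omega_j^2}{\omega_1^2+\omega_2^2},
\]
so it is the standard deviations that must be proportional to $\bo$. Differentiating with respect to $\log\sigma_1^2$ gives $E[\varphi_1\varphi_2]=\omega_1\omega_2/2$. Hence \eqref{eq:cov} is an equality for every $\bo$.
\end{example}

\begin{example}[A linear effect and a random effect]
With $\sigma_1^2=\sigma_2^2$, the expected share of the linear effect is $\Lambda_1(1/2)\approx0.344$. Equal expected shares require $\sigma_1^2/\sigma_2^2\approx2.67$.
\end{example}

\begin{example}[Group effects and random walks]\label{ex:group}
Let $X_j$ be uniform on $K$ points and treat the effect as fixed. A centered i.i.d.\ group effect has $K-1$ equal eigenvalues, so $\nu_j=K-1$. A first-order random walk has eigenvalues proportional to $\csc^2(\pi l/2K)$, $l=1,\dots,K-1$, and the standard cosecant sums give $\nu_j=5(K^2-1)/(2K^2+7)<5/2$. The contribution of a random walk therefore does not concentrate as $K$ grows.
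\end{example}

\section{Sharpness of the error bound}\label{sec:sharp}

Call a random variable \emph{admissible} if it is not identically zero and has the form $Z=c+\sum_l\lambda_l\xi_l^2$. Here $c\ge0$, the sum is finite and possibly empty, $\lambda_l>0$, and the $\xi_l$ are independent standard normal. Put $\nu(Z)=2E[Z]^2/\Var Z\in[1,\infty]$. Parts (b) and (c) of Theorem~\ref{th:main} follow from the next inequality.

\begin{theorem}[Product inequality]\label{th:ineq}
Let $Z_1,Z_2,W$ be independent, with $Z_1,Z_2$ admissible and $W\ge0$ arbitrary. Let $Y=Z_1+Z_2+W$ and $1\le n\le\min\{\nu(Z_1),\nu(Z_2)\}$. Then
\[
E\left[\frac{Z_1Z_2}{Y^2}\right]\ \ge\ \frac{n}{n+1}\,E\left[\frac{Z_1}{Y}\right]E\left[\frac{Z_2}{Y}\right],
\]
where $n/(n+1)=1$ for $n=\infty$. See Section~\ref{sm:ineq} of the Supplementary Material.
\end{theorem}

The constant does not depend on the scales of $Z_1,Z_2$, their ranks, or $W$. One might hope for a standardization that makes the shares equal to $\bo$, rather than centered at $\bo$. The next result shows that this is impossible, and that giving up unbiasedness does not improve the bound.

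\begin{proposition}[Optimality]\label{pr:opt}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $n\ge1$ be an integer. Consider two fixed effects, each with $n$ equal eigenvalues, as in Example~\ref{ex:group} with $K=n+1$. For every choice of $\bs$,
\[
E[(\varphi_1-1/2)^2]\ge\frac1{4(n+1)},
\]
with equality at $\bs(V,(1/2,1/2))$. The constant $1/(\nu+1)$ in parts (b) and (c) of Theorem~\ref{th:main} cannot be lowered for any integer $\nu$.
\item In every model, $\bs(V,\bo)$ is the unique minimizer of the expected Kullback--Leibler divergence $E[\sum_j\omega_j\log(\omega_j/\varphi_j)]$ among all $\bs$ with sum $V$.
\end{enumerate}
See Section~\ref{sm:opt} of the Supplementary Material.
\end{proposition}

\section{Discussion}\label{sec:disc}

Centering and scaling make each variance parameter an expected contribution. One further, necessarily nonlinear, step makes the proportions expected shares. The remaining error is controlled by the effective degrees of freedom, and no standardization has a better guarantee. If the matrices $\bm\Sigma_j$ depend on unknown correlation parameters, the results apply conditionally on those parameters. As a by-product, Theorem~\ref{th:main}(b) with linear effects shows that the algorithm of \citet{DFV16} converges, for positive eigenvalues, with factor $1/2$ in every dimension.

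Some limits should be stated. We match the mean of the shares and bound their covariance, but we do not claim that the prior law of $\bp$ equals that of $\bo$. The bound \eqref{eq:cov} holds for every real $\nu\ge1$, while its sharpness is shown only for integers. We do not know whether the factor $2/3$ in Theorem~\ref{th:main}(d) is optimal. Finally, \eqref{eq:cov} has no analogue for covariance shares. For two linear effects, $\varphi_1^*$ tends to a Cauchy variable as the covariates become collinear.

\newpage
\appendix
\begin{center}\LARGE\textbf{Supplementary Material}\end{center}

\section{Proof of Theorem \ref{th:ineq}}\label{sm:ineq}

It suffices to treat finite $n$, since $n=\infty$ follows by taking a limit. Put
\[
\kappa=2/n\in(0,2],\qquad \beta=1+\kappa/2=(n+1)/n,\qquad \delta=1-\kappa/2\in[0,1).
\]

\subsection*{Step 1. Laplace transforms}

For an admissible $Z$ we have
\[
E[e^{-tZ}]=\exp\Big(-\int_0^tv\Big),\qquad E[Ze^{-tZ}]=v(t)E[e^{-tZ}],\qquad v(t)=c+\sum_l\frac{\lambda_l}{1+2\lambda_lt}.
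\]
With $a_l=\lambda_l/(1+2\lambda_lt)$, we have $v'=-2\sum a_l^2$ and $v''=8\sum a_l^3$. The Cauchy--Schwarz inequality gives $vv''\ge2(v')^2$. Hence $h=1/v$ is nondecreasing and concave, and
\begin{equation}\label{eq:slope}
0\le h'(t)\le h'(0)=\frac{\Var Z}{E[Z]^2}=\frac2{\nu(Z)} .
\end{equation}

Let $v_i$ and $h_i$ correspond to $Z_i$, so that $0\le h_i'\le\kappa$. Suppose first that $W=w$ is constant, and define
\[
F(t)=\exp\Big(-wt-\int_0^t(v_1+v_2)\Big),\qquad m_i=\int_0^\infty v_iF\,dt,\qquad \mathcal I=\int_0^\infty t\,v_1v_2F\,dt .
\]
Since $1/Y=\int_0^\infty e^{-tY}dt$ and $1/Y^2=\int_0^\infty te^{-tY}dt$, we have $m_i=E[Z_i/Y]$ and $\mathcal I=E[Z_1Z_2/Y^2]$. We must prove
\begin{equation}\label{eq:goal}
\beta\,\mathcal I\ge m_1m_2 .
\end{equation}

\subsection*{Step 2. The case $w=0$}

In this step we assume only that $h_1,h_2$ are positive $C^1$ functions on $[0,\infty)$ with $0\le h_i'\le\kappa$, and that $v_i=1/h_i$. Concavity is not used. Since $v_i(t)\ge1/(h_i(0)+\kappa t)$, we have $F(t)\to0$ as $t\to\infty$. Define the following functions of $t$:
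\begin{gather*}
v=v_1+v_2,\qquad q_i=v_i/v,\qquad M_i=\int_0^tv_iF,\qquad \rho=M_1+M_2=1-F,\\
N=h_1M_1+h_2M_2,\qquad s=\sum_{i}(\kappa-h_i')M_i\ge0,\qquad P=\beta t-N+\delta\rho/v,\\
B=v_1v_2/v,\qquad a=q_1^2h_1'+q_2^2h_2',\qquad b=q_1q_2(h_1'+h_2').
\end{gather*}
Direct differentiation gives
\begin{gather*}
(M_1M_2)'=NvBF,\qquad N'=\kappa+2\delta F-s,\qquad (1/v)'=a,\\
P'=s+\delta\rho(1+a),\qquad (BF)'=-(1+b)vBF .
\end{gather*}
In particular $P\ge0$, because $P(0)=0$. Consider
\[
\Psi(t)=\beta\Big[\beta\int_0^t y\,v_1(y)v_2(y)F(y)\,dy-M_1M_2\Big]+PBF .
\]
Using $v_1v_2=vB$ and $(\beta t-N)v=Pv-\delta\rho$, we obtain
\begin{equation}\label{eq:G}
\Psi'=BF\,G,\qquad G=s+\delta\rho\,(a-\kappa/2)+Pv\,(\kappa/2-b).
\end{equation}

We claim that $G\ge0$. Fix $t$ and put $r_i=M_i/q_i$. By symmetry, assume $r_1\le r_2$, and set $D=r_2-r_1$. Then
\[
Nv=2r_1+D,\qquad \rho=r_1+q_2D\le r_2 .
\]
Since $v_1$ is nonincreasing, $M_1\ge v_1\int_0^tF$, that is, $v\int_0^tF\le r_1$. The formula for $N'$ gives $N\le\kappa t+2\delta\int_0^tF$. Multiplying by $v$ yields $2r_1+D\le\kappa tv+2\delta r_1$, so $tv\ge r_1+D/\kappa$. It follows that
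\begin{equation}\label{eq:P}
Pv=\beta tv-2r_1-D+\delta(r_1+q_2D)\ \ge\ \delta D\Big(\frac1\kappa+q_2\Big)\ \ge\ \delta D\Big(\frac12+q_2\Big).
\end{equation}
Write $h_i'=\kappa(1-z_i)$ with $z_i\in[0,1]$, and put $e=q_1-1/2$. Then
\begin{gather*}
s=\kappa(z_1q_1r_1+z_2q_2r_2),\qquad a-\kappa/2=\kappa(2e^2-z_1q_1^2-z_2q_2^2),\\
\kappa/2-b=\kappa\{2e^2+q_1q_2(z_1+z_2)\}.
\end{gather*}
Substituting in \eqref{eq:G} gives
\[
G/\kappa=2e^2(Pv+\delta\rho)+z_1q_1\big[r_1+q_2Pv-\delta q_1\rho\big]+z_2q_2\big[r_2+q_1Pv-\delta q_2\rho\big].
\]
By \eqref{eq:P}, the first term is at least $\delta De^2$. The last bracket is nonnegative, because $\rho\le r_2$. Again by \eqref{eq:P}, the first bracket is at least
\[
(1-\delta q_1)r_1+\delta q_2D\big(\tfrac12+q_2-q_1\big)\ \ge\ \delta q_2D\big(\tfrac12-2e\big).
\]
If $e\le1/4$, all three terms are nonnegative. If $e>1/4$, then $z_1q_1q_2\le1/4$ gives
\[
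G/\kappa\ \ge\ \delta D\Big(e^2-\frac e2+\frac18\Big)=\delta D\Big\{\Big(e-\frac14\Big)^2+\frac1{16}\Big\}\ge0 .
\]
This proves the claim, so $\Psi(t)\ge\Psi(0)=0$ for all $t$.

Finally, $B\le v/4$ implies $0\le PBF\le(\beta tv+\delta)F/4$. Since $\int_0^\infty vF=1$, there is a sequence $t_k\to\infty$ along which $tvF\to0$. Taking the limit of $\Psi(t_k)\ge0$ gives \eqref{eq:goal}.

\subsection*{Step 3. The case $w>0$}

We reduce to Step 2 by a change of time. Put $k_i=h_i(0)/\kappa$, so that $h_i(t)\le\kappa(k_i+t)$. By concavity,
\[
h_i-(k_i+t)h_i'\ \ge\ h_i(0)-k_ih_i'\ \ge\ 0,
\]
so $(k_i+t)v_i$ is nondecreasing. Since $m_1+m_2<1$, there is $\epsilon>0$ such that the numbers $\gamma_i=1+\epsilon k_i$ satisfy $\gamma_1m_1+\gamma_2m_2=1$. Define
\[
\tilde F(t)=\int_t^\infty(\gamma_1v_1+\gamma_2v_2)F,\qquad\text{so that }\tilde F(0)=1 .
\]
The functions $F-\tilde F$ and $\tilde F-(1-\epsilon t)F$ vanish at $0$ and at $\infty$. Their derivatives are, respectively,
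\[
\big[\epsilon(k_1v_1+k_2v_2)-w\big]F\qquad\text{and}\qquad\Big[\epsilon+w-\epsilon wt-\epsilon\sum_i(k_i+t)v_i\Big]F .
\]
Both brackets are nonincreasing. Each function therefore first increases and then decreases, and so is nonnegative. In terms of $\varrho=F/\tilde F$, this says
\begin{equation}\label{eq:rho}
0\le\varrho-1\le\epsilon t\varrho .
\end{equation}
Now set
\[
\tau(t)=t\exp\int_0^t\frac{\varrho(y)-1}{y}\,dy,\qquad \tilde h_i(\tau(t))=\frac{\tau(t)}{t}\,\frac{h_i(t)}{\gamma_i}.
\]
The integrand extends continuously to $y=0$, and $\tau'=\varrho\tau/t$. Thus $\tau$ is a $C^1$ diffeomorphism of $[0,\infty)$, and the $\tilde h_i$ are positive $C^1$ functions. By \eqref{eq:rho},
\[
0\ \le\ \frac{d\tilde h_i}{d\tau}=\frac{(\varrho-1)h_i/t+h_i'}{\gamma_i\varrho}\ \le\ \kappa\,\frac{(\varrho-1)k_i/t+\varrho}{\gamma_i\varrho}\ \le\ \kappa\,\frac{\epsilon k_i+1}{\gamma_i}=\kappa .
\]
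So Step 2 applies to $\tilde h_1,\tilde h_2$. We have $d\tau/\tilde h_i=\gamma_iv_i\varrho\,dt$, and the sum of these two differentials is $-d\log\tilde F$. Hence the function $F$ of Step 2 is $\tilde F$, viewed as a function of $\tau$. The corresponding integrals are
\[
\int_0^\infty\frac{\tilde F}{\tilde h_i}\,d\tau=\gamma_im_i,\qquad \int_0^\infty\frac{\tau\tilde F}{\tilde h_1\tilde h_2}\,d\tau=\gamma_1\gamma_2\,\mathcal I .
\]
The factor $\gamma_1\gamma_2$ cancels, and \eqref{eq:goal} follows.

\subsection*{Step 4. Random $W$}

The functions $m_i(w)=E[Z_i/(Z_1+Z_2+w)]$ are both nonincreasing in $w$. Conditioning on $W$ and applying Chebyshev's association inequality,
\[
\beta E[Z_1Z_2/Y^2]\ \ge\ E[m_1(W)m_2(W)]\ \ge\ E[m_1(W)]\,E[m_2(W)] .
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{th:main} and of the remarks}\label{sm:main}

\subsection*{Inversion}

Let $Y_1,\dots,Y_J$ be positive random variables. For $\bm x\in\mathbb R^J$, put
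\[
\psi_j=\frac{e^{x_j}Y_j}{\sum_ke^{x_k}Y_k},\qquad p_j(\bm x)=E[\psi_j].
\]
All derivatives of $\psi_j$ in $\bm x$ are bounded. Hence $\bm p$ is smooth, and
\begin{equation}\label{eq:jac}
\frac{\partial p_j}{\partial x_k}=\mathbb I(j=k)\,p_j-E[\psi_j\psi_k].
\end{equation}
Suppose that, for some $\vartheta\in(0,1]$,
\begin{equation}\label{eq:minor}
E[\psi_j\psi_k]\ge\vartheta\,p_jp_k\qquad\text{for all }j,k\text{ and }\bm x .
\end{equation}
The map $\Gamma(\bm x)=\bm x+\log\bo-\log\bm p(\bm x)$ commutes with adding constants. Its Jacobian $\bm\Pi$ has entries $E[\psi_j\psi_k]/p_j$ and unit row sums. By \eqref{eq:minor}, the matrix $\bm\Pi-\vartheta\bm 1\bm p^T$ is entrywise nonnegative, with row sums $1-\vartheta$. Therefore
\[
\osc(\bm\Pi\bm y)\le(1-\vartheta)\osc(\bm y),\qquad \osc(\bm y)=\max_jy_j-\min_jy_j .
\]
Integrating along segments shows that $\Gamma$ is a $(1-\vartheta)$-contraction of the Banach space $\mathbb R^J/\mathbb R\bm 1$ with norm $\osc$. It thus has a unique fixed point. Fixed points are exactly the solutions of $\bm p\propto\bo$, that is, of $\bm p=\bo$.

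The matrix in \eqref{eq:jac} equals $\sum_{j<k}E[\psi_j\psi_k](\bm e_j-\bm e_k)(\bm e_j-\bm e_k)^T$, whose kernel is $\mathbb R\bm 1$. By the inverse function theorem, $\bm p$ is a diffeomorphism from $\mathbb R^J/\mathbb R\bm 1$ onto the open simplex.

Take $x_j=\log\sigma_j^2$. By \eqref{eq:FV}, the condition $E[T]=V$ fixes the remaining additive constant, and $\Gamma$ becomes the update \eqref{eq:iter}. So (a) and (b), with factor $1-\vartheta$, hold for any notion of share whose mean has the form $\bm p(\bm x)$ with \eqref{eq:minor}.

\subsection*{Parts (a), (b) and (c)}

Take $Y_j=S_j/\sigma_j^2$, so that $\psi_j=\varphi_j$. For $j\ne k$, apply Theorem~\ref{th:ineq} to $S_j$, $S_k$ and the sum $W$ of the other contributions. This gives
\begin{equation}\label{eq:pair}
p_jp_k-E[\varphi_j\varphi_k]\le\frac{p_jp_k}{1+\min(\nu_j,\nu_k)} .
\end{equation}
For $j=k$, Jensen's inequality gives $E[\varphi_j^2]\ge p_j^2$. Thus \eqref{eq:minor} holds with $\vartheta=\nu/(\nu+1)$, which proves (a) and (b).

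The rows of $\Cov(\bp)$ sum to zero, so at $\bs(V,\bo)$,
\[
\Cov(\bp)=\sum_{j<k}\big(\omega_j\omega_k-E[\varphi_j\varphi_k]\big)(\bm e_j-\bm e_k)(\bm e_j-\bm e_k)^T .
\]
Part (c) follows from \eqref{eq:pair} and the identity $\sum_{j<k}\omega_j\omega_k(\bm e_j-\bm e_k)(\bm e_j-\bm e_k)^T=\diag(\bo)-\bo\bo^T$.

\subsection*{Part (d)}

If $L=0$ then $\bp^*=\bp$, so assume $L\ge1$. The possible values of the fixed effects span a finite-dimensional subspace of $L^2(\pi)$, which we identify with the Euclidean space $\mathbb R^r$. For $j\le L$, write $f_j\sim N(\bm 0,\sigma_j^2\bm A_j)$ and put $c_j=0$. For $j>L$, put $\bm A_j=\bm 0$ and $c_j=1$. Let
\[
\bm A=\sum_j\sigma_j^2\bm A_j,\qquad c=\sum_j\sigma_j^2c_j,\qquad \bm g=\sum_{j\le L}f_j\sim N(\bm 0,\bm A).
\]
The matrix $\bm A$ is invertible, and $T=|\bm g|^2+c$. We have $\varphi_j^*=\langle f_j,\bm g\rangle/T$ for $j\le L$, and $\varphi_j^*=\sigma_j^2/T$ for $j>L$.

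For $j\le L$, the vector $f_j-\sigma_j^2\bm A_j\bm A^{-1}\bm g$ is centered Gaussian and independent of $\bm g$. Outside the excluded model we have $c>0$ or $r\ge2$. Hence $E[|\bm g|/T]<\infty$, and $\varphi_j^*$ is integrable. Writing $\bm g=\bm A^{1/2}\bm\xi$ and $Y=\bm\xi^T\bm A\bm\xi+c$, with $\bm\xi\sim N(\bm 0,\bm I)$, we get for every $j$
\[
E[\varphi_j^*]=\sigma_j^2E\left[\frac{\bm\xi^T\bm A^{1/2}\bm A_j\bm A^{-1/2}\bm\xi+c_j}{Y}\right]=\sigma_j^2E\left[\frac{\bm\xi^T\bm A_j\bm\xi+c_j}{Y}\right].
\]
For the second equality, work in an eigenbasis of $\bm A$. The two matrices in the numerators have the same diagonal, and the off-diagonal terms vanish by changes of sign in $\bm\xi$. Therefore $E[\varphi_j^*]=p_j(\bm x)$, with $Y_j=\bm\xi^T\bm A_j\bm\xi+c_j$.

It remains to prove \eqref{eq:minor} with $\vartheta=1/3$. Put $\bm R_t=(\bm I+2t\bm A)^{-1}$, $F(t)=E[e^{-tY}]$ and $y_j(t)=\sigma_j^2\{\tr(\bm A_j\bm R_t)+c_j\}$. Weighting by $e^{-tY}/F(t)$ turns the law of $\bm\xi$ into $N(\bm 0,\bm R_t)$. Hence $p_j=\int_0^\infty y_jF\,dt$, and
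\[
E[\psi_j\psi_k]=\int_0^\infty t\big\{y_jy_k+2\sigma_j^2\sigma_k^2\tr(\bm A_j\bm R_t\bm A_k\bm R_t)\big\}F\,dt\ \ge\ \int_0^\infty t\,y_jy_kF\,dt .
\]
Let $\alpha_1,\dots,\alpha_r$ be the eigenvalues of $\bm A$. Each $y_j$ is a nonnegative combination of the functions $v_l=\alpha_l/(1+2\alpha_lt)$ and, if $c>0$, of $v_0=c$. So it suffices to show
\[
\int_0^\infty t\,v_lv_{l'}F\,dt\ \ge\ \frac13\int_0^\infty v_lF\,dt\int_0^\infty v_{l'}F\,dt .
\]
For $l\ne l'$, Theorem~\ref{th:ineq} with $n=1$ gives this with the constant $1/2$. For $l=l'\ge1$, the left side is $\frac13E[(\alpha_l\xi_l^2/Y)^2]$, and for $l=l'=0$ it is $E[(c/Y)^2]$. In both cases Jensen's inequality applies. \qed

\subsection*{Remarks \ref{rem:comp} and \ref{rem:tree}}

The integrals in Remark~\ref{rem:comp} are obtained as in Step 1 of Section~\ref{sm:ineq}. For the density, use the coordinates $x_1-x_J,\dots,x_{J-1}-x_J,x_J$. The vector $\bm p$ depends only on the first $J-1$ of them, with Jacobian $\bm H$ by \eqref{eq:jac}. The derivative of $V$ in the last coordinate is $V$.

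For Remark~\ref{rem:tree}, note that $S_I$ is admissible, and that
\begin{equation}\label{eq:sum}
\Var S_I=\sum_{j\in I}\frac{2\sigma_j^4}{\nu_j}\le\frac{2E[S_I]^2}{\nu},\qquad\text{so}\qquad \nu(S_I)\ge\nu .
\end{equation}
Work from the leaves to the root. Once the splits inside each child of a node are calibrated, the children's sums are independent admissible variables, each determined up to a scale factor. These factors do not affect the lower splits. The proof of (a) and (c) applies to these variables and determines the factors up to a common multiple. At the root, $E[T]=V$ fixes that multiple. \qed

\section{Proof of Proposition \ref{pr:bias}}\label{sm:bias}

(a) Take $V=1$ and $w=\omega_I$. By \eqref{eq:slope} and \eqref{eq:sum}, the function $h$ associated with $S_I$ satisfies $h(t)\le1/w+2t/n$. Therefore
\[
E[e^{-tS_I}]\le(1+2wt/n)^{-n/2}=E[e^{-twG_n}] .
\]
The share $\varphi_I$ is convex in $S_{I^c}$, which is independent of $S_I$ and has mean $1-w$. By Jensen's inequality,
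\[
E[\varphi_I]\ \ge\ E\left[\frac{S_I}{S_I+1-w}\right]=1-(1-w)\int_0^\infty e^{-(1-w)t}E[e^{-tS_I}]\,dt\ \ge\ \Lambda_n(w).
\]
Applying this to $I^c$ gives the upper bound. For one fixed effect with $n$ equal eigenvalues and one random effect, the lower bound is attained at $I=\{1\}$ and the upper bound at $I=\{2\}$. The case $n=1$ gives the worst case over all models. Numerically, the maximum of $w-\Lambda_1(w)$ occurs near $w=0.82$.

(b) If such constants existed, then $p_1(\bm x)=(e^{x_1}/b_1)/\sum_k(e^{x_k}/b_k)$, and so $\partial p_1/\partial x_1=p_1-p_1^2$. By \eqref{eq:jac}, this forces $\Var\varphi_1=0$. But the first effect is fixed, so $S_1$ has a density and is independent of $\sum_{k>1}S_k$. Hence $\varphi_1$ is not constant. \qed

\section{Proof of Proposition \ref{pr:opt}}\label{sm:opt}

(a) The functions $t\,v_i(t)E[e^{-tS_i}]$ have the form $g(\sigma_i^2t)$ for a common $g$. By Step 1 of Section~\ref{sm:ineq} and the Cauchy--Schwarz inequality,
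\[
E[\varphi_1\varphi_2]=\int_0^\infty g(\sigma_1^2t)\,g(\sigma_2^2t)\,\frac{dt}t\ \le\ \int_0^\infty g(t)^2\,\frac{dt}t ,
\]
with equality when $\sigma_1^2=\sigma_2^2$. In that case $\varphi_1\sim\text{Beta}(n/2,n/2)$, so $E[\varphi_1]=1/2$ and $E[\varphi_1\varphi_2]=n/\{4(n+1)\}$. The stated bound follows from $(\varphi_1-1/2)^2=1/4-\varphi_1\varphi_2$, and \eqref{eq:cov} is an equality at this point. There, the derivative of $\Gamma$ in the coordinate $x_1-x_2$ is $1-E[\varphi_1\varphi_2]/(p_1p_2)=1/(n+1)$. So the contraction factor is optimal as well.

(b) Let $Y_j=S_j/\sigma_j^2$, and note that $E|\log Y_j|<\infty$. Up to an additive constant, the expected divergence equals
\[
E\Big[\log\sum_ke^{x_k}Y_k\Big]-\bo^T\bm x .
\]
Its gradient is $\bm p(\bm x)-\bo$, and its Hessian is the matrix in \eqref{eq:jac}. The function is therefore strictly convex on $\mathbb R^J/\mathbb R\bm 1$, and its unique minimum is at $\bm p(\bm x)=\bo$. \qed

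\end{document}
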